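\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\rk}{rk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\lrr}{l_{\Re}}

\begin{document}

\title{The classification of dual reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite group is a dual reflection group if and only if
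one of its Cayley digraphs is a product of directed cycles. We deduce
a Shephard-Todd-Chevalley theorem for group coactions, the binomial
conjecture of Buzaglo and Rogalski for noetherian algebras, and the
complete intersection property of the covariant ring.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{sec0}

In characteristic zero, the finite linear groups whose invariants form
a polynomial ring are the reflection groups. This is the
Shephard-Todd-Chevalley Theorem. Kirkman, Kuzmanovich and Zhang
\cite{KKZ3} posed a dual problem, in which the polynomial ring becomes
an Artin-Schelter (AS) regular algebra and the action becomes a
coaction. The purpose of this paper is to determine the groups that
occur in the dual problem.

Throughout, $\Bbbk$ is an arbitrary field and $G$ is a nontrivial
finite group with identity $e$. A homogeneous coaction of $G$ on a
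connected graded algebra $A$ is a grading $A=\bigoplus_{g\in G}A_g$
such that $A$ is the sum of the spaces $A_{i,g}:=A_i\cap A_g$, for
$i\in\NN$ and $g\in G$. It is \emph{inner faithful} if
$\{g\mid A_g\neq0\}$ generates $G$. The fixed subring of the
corresponding action of the dual group algebra $\Bbbk^G$ is $A_e$.

\begin{definition}
\label{def0.1}
Let $G$ coact homogeneously and inner faithfully on a noetherian AS
regular domain $A$ generated in degree 1, and put
$$\Re=\{g\in G\mid g\neq e,\ A_{1,g}\neq0\}.$$
If $A_e$ is AS regular, then $G$ is a \emph{dual reflection group}, and
it \emph{coacts on $A$ as a dual reflection group}
\cite[Definition 0.1]{KKZ3}. We then call $(G,\Re)$ a \emph{dual
reflection pair}.
\end{definition}

Let $\lrr(g)$ be the least length of a word in $\Re$ with product $g$.
The main theorem of \cite{KKZ3}, Theorem 0.3 there, gives necessary
conditions in characteristic zero. One has $A_g=f_gA_e=A_ef_g$ for an
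element $f_g$ of degree $\lrr(g)$. The group has a unique longest
element $m$, called the mass element. The polynomial
$$\fp(t)=H_A(t)/H_{A_e}(t)=\sum_{g\in G}t^{\lrr(g)}$$
is a product of cyclotomic polynomials.

Later work has produced examples and classifications in low dimension.
Crawford \cite{Cr1} treated algebras of dimension two. Goetz, Kirkman,
Moore and Vashaw \cite{GKMV} gave examples of order 16 in dimension
four. Buzaglo and Rogalski \cite{BR} classified the nonabelian dual
reflection groups in dimension three. Most recently, Crawford
\cite{Cr2} showed that the Coxeter-like groups which Dehornoy \cite{De}
attached to finite involutive nondegenerate solutions of the
Yang-Baxter equation are dual reflection groups. Our first result says
that, if this construction is allowed unequal exponents, it gives all
of them.

The \emph{Cayley digraph} of $(G,\Re)$ has vertex set $G$ and edges
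$g\to gs$ for $s\in\Re$. A \emph{directed torus} is a Cartesian product
of directed cycles. That is, its vertex set is
$\bigoplus_{i=1}^n\ZZ/d_i$ with all $d_i\geq2$, and its edges are
$v\to v+\epsilon_i$, where the $\epsilon_i$ are the standard
generators. We say that $(G,\Re)$ is \emph{toral} if its Cayley digraph
is isomorphic to a directed torus.

\begin{theorem}
\label{thm0.2}
Let $\Re\subseteq G\setminus\{e\}$ generate $G$. The following are
equivalent.
\begin{enumerate}
\item[(1)] $(G,\Re)$ is a dual reflection pair.
\item[(2)] $(G,\Re)$ is toral.
\item[(3)] There are an action $\lambda$ of $G$ on the set $\Re$,
integers $d_s\geq2$ $(s\in\Re)$ that are constant on the orbits, and a
bijection $\pi:G\to T:=\bigoplus_{s\in\Re}\ZZ/d_s$ such that
$$\pi(s)=\epsilon_s,\qquad \pi(gh)=\pi(g)+\lambda_g\pi(h)
\qquad(s\in\Re,\ g,h\in G).$$
Here $\lambda_g$ acts on $T$ by $\epsilon_s\mapsto\epsilon_{\lambda_g(s)}$.
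\end{enumerate}
Consequently, up to isomorphism the dual reflection groups are exactly
the complements of $\prod_jS_{n_j}$ in the complex reflection groups
$\prod_j(\ZZ/k_j)\wr S_{n_j}$, where $k_j\geq2$.
\end{theorem}

A complement of a subgroup $\Sigma\subseteq W$ is a subgroup $G$ with
$G\Sigma=W$ and $G\cap\Sigma=\{e\}$. When the $d_s$ are all equal,
(3)$\Rightarrow$(1) is essentially \cite[Theorem 1.2]{Cr2}, and the
general case is no harder. The new implication is (1)$\Rightarrow$(2).
It shows in particular that the class of dual reflection groups does
not depend on $\Bbbk$. It also settles the case of dihedral groups,
which was left open in \cite[Example 3.7]{KKZ3} and in \cite{GKMV}.

\begin{corollary}
\label{cor0.3}
Every dual reflection group is solvable. The only nonabelian dihedral
group that is a dual reflection group is the one of order 8.
\end{corollary}

We call the integers $d_s$ the \emph{degrees} of $(G,\Re)$. They behave
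like the degrees of a reflection group. We write $x\sim y$ when
$x\in\Bbbk^\times y$.

\begin{theorem}
\label{thm0.4}
Let $G$ coact on $A$ as a dual reflection group. Put $n=|\Re|$ and
$z_s=f_sf_{s^{-1}}$ for $s\in\Re$.
\begin{enumerate}
\item[(1)] $d_s=1+\lrr(s^{-1})$ and
$\fp(t)=\prod_{s\in\Re}(1+t+\cdots+t^{d_s-1})$. Moreover
$|G|=\prod d_s$, $\lrr(m)=\sum(d_s-1)$ and $\lrr(m^{-1})=n$.
\item[(2)] The $z_s$ are normal elements of $A_e$ of degree $d_s$. They
generate a skew polynomial ring $P$ in $n$ variables, and
$f_mf_{m^{-1}}\sim\prod_sz_s$. In particular $n\leq\GKdim A$.
\item[(3)] The subalgebra $S$ generated by $\{f_s\mid s\in\Re\}$ is a
twisted monoid algebra of the structure monoid of an involutive
nondegenerate solution of the Yang-Baxter equation on $\Re$. We have
$S_e=P$, and multiplication $S\otimes_PA_e\to A$ is bijective.
\item[(4)] The algebra $A_e$ is generated by $A_{1,e}$ and the $z_s$.
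\end{enumerate}
\end{theorem}

In the terminology of Kirkman and Zhang \cite{KZ}, $f_m$ is the
Jacobian, $f_{m^{-1}}$ is the reflection arrangement, and their product
is the discriminant. Thus part (2) factors the discriminant.

Buzaglo and Rogalski conjectured that $A$ has binomial relations
whenever $A_e$ is AS regular and $A_{1,e}=0$
\cite[Conjecture 1.4]{BR}. They proved this for nonabelian groups in
dimension three. In the next theorem $A$ is not assumed to be a domain.

\begin{theorem}
\label{thm0.5}
Let $G$ coact homogeneously and inner faithfully on a noetherian AS
regular algebra $A$ generated in degree 1. Suppose that $A_e$ is AS
regular and $A_{1,e}=0$. Then $A$ is a twisted monoid algebra as in
Theorem {\rm\ref{thm0.4}(3)}. In particular, $A$ is a Koszul domain of
dimension $n=\dim A_1$, it is defined by $\binom n2$ quadratic binomial
relations, and $A_e$ is a skew polynomial ring.
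\end{theorem}

The wording of the conjecture does not require $A$ to be noetherian,
and we have not removed that hypothesis. No non-noetherian AS regular
algebra of finite GK-dimension is known.

Our version of the Shephard-Todd-Chevalley Theorem detects the
regularity of $A_e$ from the pair $(G,\Re)$ and the part of $A$ of
degree at most two.

\begin{theorem}
\label{thm0.6}
Let $G$ coact homogeneously and inner faithfully on a noetherian AS
regular domain $A$ generated in degree 1, and let $\Re$ be as in
Definition {\rm\ref{def0.1}}. Then $A_e$ is AS regular if and only if
\begin{enumerate}
\item[(a)] $(G,\Re)$ is toral,
\item[(b)] $\dim A_{i,g}=1$ whenever $\lrr(g)=i\in\{1,2\}$, and
\item[(c)] $A_{1,s}A_{1,e}=A_{1,e}A_{1,s}$ for all $s\in\Re$.
\end{enumerate}
\end{theorem}

The \emph{covariant ring} is the quotient of $A$ by the ideal generated
by the invariants of positive degree. It is asked in
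\cite[Question 0.7]{KKZ3} whether this ring is a complete intersection
of GK type, meaning that its Ext-algebra has polynomial growth
\cite{KKZ2}.

\begin{theorem}
\label{thm0.7}
In the setting of Theorem {\rm\ref{thm0.4}}, the covariant ring is
$C=S/(z_s\mid s\in\Re)$, and
$$\sum_{i,j}\dim\Tor^C_i(\Bbbk,\Bbbk)_j\;y^it^j
=\prod_{s\in\Re}\frac{1+yt}{1-y^2t^{d_s}}.$$
The algebra $\Ext^*_C(\Bbbk,\Bbbk)$ is noetherian of GK-dimension $n$.
So $C$ is a complete intersection both of GK type and of noetherian
type.
\end{theorem}

The same question is asked in \cite{KKZ3} for all semisimple Hopf
algebras. There the answer is negative (Example \ref{ex5.1}).

The proof of Theorem \ref{thm0.2} rests on two facts. Homogeneous
normal elements of $A_e$ commute up to scalars, and a finitely
generated graded $A$-module that is free over $A_e$ is free over $A$.
With these we show that any two of the $f_s$ have a common right
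multiple of degree two. The link between such common multiples and the
Yang-Baxter equation is known from the work of Gateva-Ivanova and Van
den Bergh \cite{GV}, Chouraqui \cite{Ch} and Rump \cite{Ru}.

Section \ref{sec1} contains the ring-theoretic preparation, and Section
\ref{sec2} treats toral pairs. In Section \ref{sec3} we prove that dual
reflection pairs are toral. Theorems \ref{thm0.2}, \ref{thm0.4},
\ref{thm0.5} and \ref{thm0.6} and Corollary \ref{cor0.3} are proved in
Section \ref{sec4}, and Theorem \ref{thm0.7} in Section \ref{sec5}.

\section{Preliminaries}
\label{sec1}

The words \emph{graded}, \emph{homogeneous} and \emph{degree} refer to
the $\NN$-grading. We say \emph{bigraded} and \emph{bihomogeneous} when
the $G$-grading is also respected. Modules are right modules unless we
say otherwise. The Hilbert series of $W$ is $H_W(t)$.

\begin{definition}[\cite{AS}]
\label{def1.1}
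A connected graded algebra $A$ is \emph{AS regular of dimension $d$} if
it has global dimension $d<\infty$ and finite GK-dimension, and if, on
either side, $\Ext^i_A(\Bbbk,A)$ is zero for $i\neq d$ and
one-dimensional for $i=d$.
\end{definition}

Let $A$ be noetherian and AS regular. A finitely generated graded
$A$-module $W$ has a finite graded free resolution, so
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
H_W(t)=q(t)H_A(t)\quad\text{for some }q(t)\in\ZZ[t^{\pm1}].
\end{equation}
These series converge for $0<t<1$. The first lemma is a standard rank
argument.

\begin{lemma}
\label{lem1.2}
Let $R$ be a noetherian connected graded algebra of finite global
dimension over some field. Suppose that $R$ is a finitely generated
free module over a graded subring $D$ which is a noetherian domain.
Then $R$ is a domain.
\end{lemma}

\begin{proof}
Finite free resolutions show that the $D$-rank of any finitely
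generated graded $R$-module is a multiple of the $D$-rank of $R$. A
nonzero right ideal of $R$ has positive $D$-rank. So if $a\neq0$ is
homogeneous, then $aR$ has the same rank as $R$. The right annihilator
of $a$ then has rank zero, and hence vanishes.
\end{proof}

Parts (1) and (2) of the next lemma are known in characteristic zero;
see \cite[Lemma 3.3]{KKZ3}. We include the argument to show that the
field plays no role.

\begin{lemma}
\label{lem1.3}
Let $G$ coact homogeneously on a noetherian AS regular algebra $A$, and
let $B=A_e$.
\begin{enumerate}
\item[(1)] Each $A_g$ is a noetherian $B$-module on both sides.
\item[(2)] $B$ is AS regular if and only if $A$ is free over $B$ on
both sides.
\item[(3)] If $B$ is AS regular, then a finitely generated graded
$A$-module $L$ that is free over $B$ is free over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $B$-submodule $U$ of $A_g$ can be recovered from the right ideal
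it generates, since $U=(UA)_g$. The left side is similar.

(2) Let $d=\gldim A$. Suppose that $B$ is AS regular. The local
cohomology of $A$ is the same over $A$ and over $B$
\cite[Theorem 8.3]{AZ}, so it is concentrated in degree $d$. Since $B$
is a summand of $A$, both $B$ and $A$ have depth $d$ over $B$. By the
Auslander-Buchsbaum formula \cite{Jo}, $A$ is free over $B$.

Conversely, suppose that $A$ is free over $B$ on both sides. The two
ranks agree, by Hilbert series; call the common value $\rho$. A finite
free resolution of $\Bbbk$ over $A$ is also one over $B$, so
$\gldim B<\infty$. Moreover
$$\Ext^i_B(\Bbbk,B)^{\oplus\rho}\cong\Ext^i_B(\Bbbk,A)\cong
\Ext^i_A(\Bbbk\otimes_BA,A).$$
The last space is zero for $i\neq d$ and has dimension $\rho$ for
$i=d$. The same holds on the left, so $B$ is AS regular.

(3) Let $L\neq0$ have projective dimension $j$ over $A$. Then
$\Tor_j^A(L,-)$ is left exact. The left module $A\otimes_B\Bbbk$ is
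finite dimensional, so it contains a shift of $\Bbbk$. Therefore
$$0\neq\Tor^A_j(L,\Bbbk)\hookrightarrow\Tor^A_j(L,A\otimes_B\Bbbk)
\cong\Tor_j^B(L,\Bbbk),$$
which forces $j=0$.
\end{proof}

The following proposition spares us any assumption of unique
factorization or of the Auslander condition.

\begin{proposition}
\label{pro1.4}
If $x$ and $y$ are nonzero homogeneous normal elements of a noetherian
AS regular domain $R$, then $xy\sim yx$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem1.2}, $R\otimes K$ is a domain for every finite field
extension $K$ of $\Bbbk$. Hence $R\otimes\overline{\Bbbk}$ is a domain.
It therefore suffices to prove the assertion for a finitely generated
connected graded domain $R$ over an algebraically closed field $\Bbbk$.
Let $Q$ be the localization of $R$ at its nonzero homogeneous normal
elements. It is a domain, so any element of $Q$ that is algebraic over
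$\Bbbk$ is a scalar. If $w\in Q$ is a product of such normal elements
and their inverses, let $\phi_w$ be the graded automorphism
$a\mapsto waw^{-1}$ of $R$.

We claim that the normal elements $b$ of a fixed degree $i$ give only
finitely many automorphisms $\phi_b$. Let $R$ be generated in degrees
at most $k$. As $R$ is a domain, $0\neq b\in R_i$ is normal if and only
if
$$\dim(bR_j+R_jb)\leq\dim R_j\quad\text{for all }j\leq k.$$
So these elements form a closed subset $X$ of the projective space
$\mathbb P(R_i)$. For $a\in R_j$, the element $\phi_b(a)$ is the unique
solution $a'$ of the linear system $a'b=ba$, whose coefficient matrix
has full column rank. By Cramer's rule, the matrix entries of
$\phi_b|_{R_j}$ are regular functions on $X$. Since $X$ is projective,
they take finitely many values. This proves the claim.

Let $N\subseteq Q^\times$ be the group generated by $x$, $y$ and
$\Bbbk^\times$. It acts by conjugation on the finite set of all
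$\phi_b$ with $\deg b\in\{\deg x,\deg y\}$. Let $N_0$ be the kernel of
this action. Take $w\in N_0$ and $b\in\{x,y\}$. Then
$\zeta=wbw^{-1}b^{-1}$ centralizes $R$, so it is central in $Q$. Thus
$$\zeta^jb=w^jbw^{-j}\in R_{\deg b}\quad\text{for all }j\geq0.$$
Since $R_{\deg b}$ is finite dimensional, $\zeta$ is algebraic, and
hence a scalar. So the center of $N/\Bbbk^\times$ has finite index. By
Schur's theorem, the commutator subgroup of $N/\Bbbk^\times$ is finite.
Therefore some power of $xyx^{-1}y^{-1}$ is a scalar, and then so is
$xyx^{-1}y^{-1}$ itself.
\end{proof}

\section{Toral pairs and monoids of $I$-type}
\label{sec2}

\begin{lemma}
\label{lem2.1}
Conditions {\rm(2)} and {\rm(3)} of Theorem {\rm\ref{thm0.2}} are
equivalent.
\end{lemma}

\begin{proof}
Under (3) we have $\pi(gs)=\pi(g)+\epsilon_{\lambda_g(s)}$, so $\pi$ is
an isomorphism of digraphs.

Conversely, let $\pi$ be an isomorphism from the Cayley digraph to a
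directed torus $T$. We may assume that $\pi(e)=0$, and we index the
coordinates by $\Re$ so that $\pi(s)=\epsilon_s$. Let $\alpha$ be an
automorphism of the digraph $T$. At each vertex $v$ it determines a
permutation $\sigma_v$ of $\Re$ by
$\alpha(v+\epsilon_s)=\alpha(v)+\epsilon_{\sigma_v(s)}$. For $s\neq u$,
the only vertex other than $v$ that receives edges from both
$v+\epsilon_s$ and $v+\epsilon_u$ is $v+\epsilon_s+\epsilon_u$. Hence
$\sigma_{v+\epsilon_s}(u)=\sigma_v(u)$ for all $u\neq s$, and so
$\sigma_{v+\epsilon_s}=\sigma_v$. Thus $\sigma=\sigma_v$ is independent
of $v$. It follows that $d_{\sigma(s)}=d_s$ and
$\alpha(v)=\alpha(0)+\sigma v$. Applying this to the left translations
of $G$ gives (3).
\end{proof}

For the rest of this section, $(G,\Re)$ is toral and $\lambda,d_s,\pi$
are as in Theorem \ref{thm0.2}(3). We give the edge $g\to gs$ the
\emph{label} $\lambda_g(s)$; this is its direction in the torus. For
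$v\in\NN^\Re$, let $|v|$ be the sum of its coordinates, and let
$\gamma(v)\in G$ be the element that $\pi$ sends to the class of $v$.
Put
$$\Omega=\{v\in\NN^\Re\mid v_s<d_s\text{ for all }s\},\qquad
D=\bigoplus_{s\in\Re}\NN d_s\epsilon_s=\gamma^{-1}(e).$$
Both sets are stable under $\lambda$. Each $g$ equals
$\gamma(\widehat g)$ for a unique $\widehat g\in\Omega$. Distances in
the torus and the cocycle identity give
\begin{equation}
\label{E2.1.1}\tag{E2.1.1}
\lrr(g)=|\widehat g|,\qquad \pi(g^{-1})=-\lambda_g^{-1}\pi(g).
\end{equation}
Define $M=M(G,\Re)$ to be the set $\NN^\Re$ with the product
$$v\circ w=v+\lambda_{\gamma(v)}w.$$

\begin{lemma}
\label{lem2.2}
\begin{enumerate}
\item[(1)] $M$ is a monoid and $\gamma:M\to G$ is a homomorphism.
\item[(2)] $M$ is presented by the generators $\epsilon_s$ and the
relations
$$\epsilon_s\circ\epsilon_{\lambda_s^{-1}(u)}
=\epsilon_u\circ\epsilon_{\lambda_u^{-1}(s)}\qquad(s\neq u).$$
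\item[(3)] $w\circ v=w+v$ for $w\in D$, and
$\gamma^{-1}(g)=D\circ\widehat g=\widehat g\circ D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cocycle identity gives $\gamma(v\circ w)=\gamma(v)\gamma(w)$, and
associativity follows. Part (3) is immediate. For (2), regard a word in
the generators as a path starting at $e$. It represents the element of
$\NN^\Re$ that counts its labels, and every sequence of labels comes
from exactly one word. Applying a relation amounts to transposing two
adjacent distinct labels. So two words represent the same element if
and only if they are joined by relations.
\end{proof}

For every $v\in M$ we have
$\{v\circ\epsilon_s\mid s\in\Re\}=\{v+\epsilon_s\mid s\in\Re\}$. This
says that $M$ is a \emph{monoid of $I$-type}. Such monoids are exactly
the structure monoids of finite involutive nondegenerate set-theoretic
solutions of the Yang-Baxter equation \cite{GV,JO}. We need the
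following result; see also \cite[Theorem 1.1]{Cr2} for this
formulation.

\begin{theorem}[Gateva-Ivanova and Van den Bergh \cite{GV}]
\label{thm2.3}
Let $M$ be a monoid of $I$-type on $n$ generators and let
$\alpha:M\times M\to\Bbbk^\times$ be a $2$-cocycle. Then the twisted
monoid algebra $\Bbbk^\alpha M$ is a noetherian, Koszul, AS regular
domain of dimension $n$.
\end{theorem}

\begin{corollary}
\label{cor2.4}
Every toral pair is a dual reflection pair.
\end{corollary}

\begin{proof}
Grade $\Bbbk M$ by giving $v$ the bidegree $(|v|,\gamma(v))$. Its
generators have $G$-degrees $s\in\Re$. Its identity component is
$\Bbbk D$, which is a commutative polynomial ring by Lemma
\ref{lem2.2}(3).
\end{proof}

\begin{proposition}
\label{pro2.5}
Let $(G,\Re)$ be toral. Then $G$ is solvable. If $G$ is a nonabelian
dihedral group, then $|G|=8$.
\end{proposition}

\begin{proof}
If $T'$ is a $\lambda$-stable subgroup of $T$, then $\pi^{-1}(T')$ is a
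subgroup of $G$. In particular $G$ has a Hall $p'$-subgroup for every
prime $p$, so it is solvable by Hall's criterion. This is the argument
of \cite{ESS}.

Now let $G$ be nonabelian dihedral. Split $\Re=\Re'\sqcup\Re''$, where
$\Re'=\{s\mid d_s=2\}$. The two corresponding summands of $T$ give
subgroups $G'\supseteq\Re'$ and $G''\supseteq\Re''$ with
$G'\cap G''=\{e\}$. By \eqref{E2.1.1}, $d_s=1+\lrr(s^{-1})$. So $\Re''$
contains no involution and consists of rotations. Hence $\Re'$ contains
a reflection $u$.

Suppose that $s\in\Re''$. By Lemma \ref{lem2.2}(2), $us_1=su_1$ for
some $s_1\in\Re''$ and $u_1\in\Re'$. As $us_1=s_1^{-1}u$, we get
$$s^{-1}s_1^{-1}=u_1u^{-1}\in G'\cap G''=\{e\}.$$
Thus $s^{-1}\in\Re$ and $d_s=2$, a contradiction.

So all degrees are 2 and $|G|=2^n$, where $n=|\Re|\geq3$. The group $G$
acts freely on the vertices $\{\pm1\}^n$ of the cube by signed
permutations. It contains a rotation $\rho$ of order $2^{n-1}$. A
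signed permutation whose order is a power of 2 has order at most $2n$,
so $n\leq4$.

If $n=4$, then after conjugation $\rho$ is the signed permutation
$e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto-e_1$. It is transitive on
the vectors $\pm e_i$, so its centralizer is $\langle\rho\rangle$. The
signed permutations that invert $\rho$ therefore form a single coset of
$\langle\rho\rangle$, and this coset lies in $G$. But $(14)(23)$
inverts $\rho$ and fixes the vertex $(1,1,1,1)$. This contradiction
shows that $n=3$.
\end{proof}

\section{The Cayley digraph of a dual reflection group}
\label{sec3}

In this section $G$ coacts on $A$ as a dual reflection group, and
$B=A_e$. We begin with the part of \cite[Theorem 0.3]{KKZ3} that we
need.

\begin{lemma}
\label{lem3.1}
The set $\Re$ generates $G$. There are homogeneous elements $f_g\neq0$,
with $f_e=1$, such that $A_g=f_gB=Bf_g$. If $g=s_1\cdots s_k$ with
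$s_i\in\Re$ and $k=\lrr(g)$, then $f_g\sim f_{s_1}\cdots f_{s_k}$, and
$\deg f_g=\lrr(g)$.
\end{lemma}

\begin{proof}
Since $A$ is a domain, its support is a subgroup of $G$, and so it is
all of $G$. By Lemma \ref{lem1.3}, $A_g$ is free over $B$ on both
sides. Multiplication by a nonzero element of $A_{g^{-1}}$ embeds $A_g$
in $B$, so the rank is one. On either side, a generator spans the
lowest degree part of $A_g$. As $A$ is a domain generated in degree 1,
that lowest degree is $\lrr(g)$. The remaining assertions follow.
\end{proof}

Thus $H_A=\fp H_B$ and $\fp(1)=|G|$. Let $\cN$ be the monoid of nonzero
homogeneous normal elements of $B$, taken modulo $\Bbbk^\times$. It is
cancellative, its only unit is 1, and it is commutative by Proposition
\ref{pro1.4}. If $x,y\in\cN$ and $y=xb$ with $b\in B$, then $b$ is
normal. So $x$ divides $y$ in $\cN$ if and only if $y\in xB$.

Define $c_{g,h}\in B$ by $f_gf_h=c_{g,h}f_{gh}$. These elements are
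normal, and we regard them as elements of $\cN$. Since $\cN$ is
commutative, the formula ${}^gx=f_gxf_g^{-1}$ defines an action of $G$
on $\cN$ by degree-preserving automorphisms. For $s\in\Re$ and
$g\in G$, put
$$z_s=f_sf_{s^{-1}},\qquad d_s=\deg z_s\geq2,\qquad
a_s(g)=c_{s,s^{-1}g}.$$
Then
\begin{equation}
\label{E3.1.1}\tag{E3.1.1}
f_sA=\bigoplus_{g\in G}a_s(g)A_g,\qquad a_s(e)=z_s,\qquad a_s(s)=1.
\end{equation}
For $r,s\in\Re$ and $g\in G$ we have the following divisibilities in
$\cN$:
\begin{equation}
\label{E3.1.2}\tag{E3.1.2}
a_s(g)\mid z_s,\qquad a_s(gr)\mid a_s(g)c_{g,r},\qquad
c_{g,r}\mid{}^gz_r.
\end{equation}
The first holds because $z_sA\subseteq f_sA$. The second holds because
$f_sA$ is a right ideal. The third follows from
${}^gz_rf_g=f_gf_rf_{r^{-1}}=c_{g,r}c_{gr,r^{-1}}f_g$.

Finally, suppose that $yA=\bigoplus_gx(g)A_g$, with $y$ homogeneous and
all $x(g)\in\cN$. Comparing Hilbert series gives
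$t^{\deg y}\fp(t)=\sum_gt^{\deg x(g)+\lrr(g)}$. Differentiating at
$t=1$, we obtain
\begin{equation}
\label{E3.1.3}\tag{E3.1.3}
|G|\deg y=\sum_{g\in G}\deg x(g).
\end{equation}

\subsection{The elements $z_s$}

Call a graded subquotient $W$ of the vector space $A$ \emph{small} if
$$\lim_{t\to1^-}\frac{H_W(t)}{(1-t)H_A(t)}=0.$$
A graded subspace of a small space is small. If $x$ properly divides
$y$ in $\cN$, then $xA_g/yA_g$ is not small, because the limit is
$(\deg y-\deg x)/|G|$.

\begin{lemma}
\label{lem3.2}
Let $s\in\Re$ and let $I\supseteq f_sA$ be a graded right ideal. Then
$A/I$ or $I/f_sA$ is small.
\end{lemma}

\begin{proof}
By \eqref{E1.1.1}, the two Hilbert series are $q_1H_A$ and $q_2H_A$,
where $q_1,q_2$ have integer coefficients. They are nonnegative on
$(0,1)$, and $q_1+q_2=1-t$. So both are divisible by $1-t$. The values
of $q_1/(1-t)$ and $q_2/(1-t)$ at $t=1$ are nonnegative integers with
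sum 1, so one of them is zero.
\end{proof}

\begin{lemma}
\label{lem3.3}
Let $s\in\Re$ and put $E_s=\{g\in G\mid a_s(g)=z_s\}$.
\begin{enumerate}
\item[(1)] $z_s$ is irreducible in $\cN$. Hence $a_s(g)=1$ for
$g\notin E_s$.
\item[(2)] $|E_s|=|G|/d_s$, and $E_s$ contains $e$ and
$\Re\setminus\{s\}$.
\item[(3)] If $u\in\Re$ and $u\neq s$, then $z_u\neq z_s$ in $\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\mid z_s$ and take $I=xA+f_sA$. Then $(A/I)_e=B/xB$ and
$(I/f_sA)_e=xB/z_sB$. By Lemma \ref{lem3.2} one of these is small, so
$x=1$ or $x=z_s$. The last assertion follows from \eqref{E3.1.2}.

(2) Applying \eqref{E3.1.3} to \eqref{E3.1.1} gives $|G|=d_s|E_s|$. We
know that $e\in E_s$. For $u\in\Re\setminus\{s\}$ we have
$\deg a_s(u)=\lrr(s^{-1}u)>0$, so $u\in E_s$.

(3) Take $I=f_sA+f_uA$. By (2), $(I/f_sA)_u=A_u/z_sA_u$, which is not
small. So $(A/I)_e=B/(z_sB+z_uB)$ is small. This is impossible if
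$z_u=z_s$.
\end{proof}

\subsection{Common multiples of degree two}

The next proposition is the main step.

\begin{proposition}
\label{pro3.4}
Let $s\neq u$ be elements of $\Re$. There are $r,r'\in\Re$ such that
$$f_sf_r\sim f_uf_{r'},\qquad{}^sz_r=z_u,\qquad{}^uz_{r'}=z_s,\qquad
E_u=sE_r.$$
\end{proposition}

\begin{proof}
Put $x(g)=a_s(g)a_u(g)\in\cN$ and
$$L=\bigoplus_{g\in G}x(g)A_g\subseteq f_sA\cap f_uA.$$
This is a free right $B$-module of rank $|G|$. We claim that it is a
right ideal. Since $A_gf_r=c_{g,r}A_{gr}$, it is enough to show that
$x(gr)\mid x(g)c_{g,r}$ for all $g\in G$ and $r\in\Re$.

If $a_s(gr)\mid a_s(g)$, this follows from the relation
$a_u(gr)\mid a_u(g)c_{g,r}$ in \eqref{E3.1.2}. The case
$a_u(gr)\mid a_u(g)$ is symmetric. In the remaining case, Lemma
\ref{lem3.3}(1) gives
$$a_s(g)=a_u(g)=1,\qquad a_s(gr)=z_s,\qquad a_u(gr)=z_u.$$
By \eqref{E3.1.2}, both $z_s$ and $z_u$ then divide $c_{g,r}$, and
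hence they divide the irreducible element ${}^gz_r$. This contradicts
Lemma \ref{lem3.3}(3), and the claim is proved.

By Lemma \ref{lem1.3}(3), $L$ is a free $A$-module. Its rank over $A$
is one, because its rank over $B$ is $|G|$. So $L=yA$, where $y$ spans
the lowest degree part of $L$. In particular $y$ is bihomogeneous. By
\eqref{E3.1.3} and Lemma \ref{lem3.3}(2),
$$|G|\deg y=d_s|E_s|+d_u|E_u|=2|G|.$$
Thus $y=f_sy'$ with $y'\in A_{1,r}$ for some $r\in\Re\cup\{e\}$.

If $r=e$, then $L_u=f_sy'A_{s^{-1}u}$ is a proper subspace of
$f_sA_{s^{-1}u}=a_s(u)A_u$. But $L_u=a_s(u)A_u$, since $a_u(u)=1$.
Hence $r\in\Re$ and $y\sim f_sf_r$. For each $h\in G$ we now have
$$L_{sh}=f_s\,a_r(h)A_h={}^s(a_r(h))\,a_s(sh)A_{sh}.$$
Therefore $a_u(sh)={}^s(a_r(h))$. This gives $E_u=sE_r$. Taking $h=e$
and using $s\in E_u$ gives $z_u={}^sz_r$. Since $L$ is symmetric in $s$
and $u$, we also have $y\sim f_uf_{r'}$ with ${}^uz_{r'}=z_s$.
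\end{proof}

\begin{lemma}
\label{lem3.5}
Let $s\in\Re$, put $s_1=s$, and write $s^{-1}=s_2\cdots s_d$ with
$s_i\in\Re$ and $d=d_s$. Put $h_i=s_1\cdots s_{i-1}$. Then
${}^{h_i}z_{s_i}=z_s$ for $1\leq i\leq d$.
\end{lemma}

\begin{proof}
We have $z_s\sim f_{s_1}\cdots f_{s_d}$ and
$f_{s_1}\cdots f_{s_{i-1}}\in\cN f_{h_i}$. Conjugating by this initial
segment shows that, in $\cN$,
$${}^{h_i^{-1}}z_s=f_{s_i}\cdots f_{s_d}f_{s_1}\cdots f_{s_{i-1}}.$$
The right side lies in $(f_{s_i}A)_e=z_{s_i}B$. The left side is
irreducible, so it equals $z_{s_i}$.
\end{proof}

\subsection{The torus}

Fix $s\in\Re$. Proposition \ref{pro3.4} shows that $z_u$ lies in
$\{{}^sz_r\mid r\in\Re\}$ for every $u\neq s$. Lemma \ref{lem3.5} with
$i=2$ shows the same for $u=s$. Hence $G$ permutes the elements $z_s$,
which are distinct. We obtain an action $\lambda$ of $G$ on $\Re$ with
$${}^gz_s=z_{\lambda_g(s)},\qquad d_{\lambda_g(s)}=d_s.$$
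In this notation Proposition \ref{pro3.4} reads
\begin{equation}
\label{E3.5.1}\tag{E3.5.1}
f_sf_{\lambda_s^{-1}(u)}\sim f_uf_{\lambda_u^{-1}(s)}\qquad(s\neq u),
\end{equation}
\begin{equation}
\label{E3.5.2}\tag{E3.5.2}
E_u=sE_{\lambda_s^{-1}(u)}\qquad(s\neq u).
\end{equation}

\begin{theorem}
\label{thm3.6}
The pair $(G,\Re)$ is toral. The action and the degrees in Theorem
{\rm\ref{thm0.2}(3)} are the $\lambda$ and $d_s$ defined in this
section.
\end{theorem}

\begin{proof}
Label the edge $g\to gr$ by $\lambda_g(r)$. Exactly one edge with label
$s$ leaves $g$, and it ends at
$$\tau_s(g):=g\,\lambda_g^{-1}(s).$$
Left translation by $h$ changes labels by $\lambda_h$. Taking
$G$-degrees in \eqref{E3.5.1} gives $\tau_u\tau_s(e)=\tau_s\tau_u(e)$.
Lemma \ref{lem3.5} gives $\tau_s^{d_s}(e)=e$. By translation, these
identities hold at every vertex. So the abelian group
$T=\bigoplus_s\ZZ/d_s$ acts on the set $G$, with $\epsilon_s$ acting as
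$\tau_s$. The action is transitive because $\Re$ generates $G$. Let
$K\subseteq T$ be the stabilizer of $e$. We show that $K=0$.

Fix $u\in\Re$, and let $T_u$ be the subgroup of index $d_u$ generated
by the $\epsilon_s$ with $s\neq u$. For $g\in G$ put
$E(g)=gE_{\lambda_g^{-1}(u)}$. Then $g\in E(g)$ and $E(e)=E_u$. Let
$s\neq u$, and put $s'=\lambda_g^{-1}(s)$ and $u'=\lambda_g^{-1}(u)$.
By \eqref{E3.5.2},
$$E(\tau_s(g))=gs'E_{\lambda_{s'}^{-1}(u')}=gE_{u'}=E(g).$$
Hence the $T_u$-orbit of $e$ is contained in $E_u$. This orbit has
$|G|/[T:T_u+K]$ elements, while $|E_u|=|G|/d_u$. So
$[T:T_u+K]\geq[T:T_u]$, which means that $K\subseteq T_u$. As $u$ is
arbitrary, $K=0$.

The orbit map $T\to G$ is thus a bijection. It carries the edges in
direction $\epsilon_s$ to the edges with label $s$, and the theorem
follows.
\end{proof}

\section{The structure of the algebra}
\label{sec4}

Suppose that $(G,\Re)$ is toral and that $f_s\in A_{1,s}$, for
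$s\in\Re$, are nonzero elements of a bigraded domain $A$ satisfying
\eqref{E3.5.1}. By Lemma \ref{lem2.2}(2), the product of the $f_s$
along a word depends, up to a nonzero scalar, only on the element
$v\in M$ that the word represents. Choose one such product $F_v$ for
each $v$. Then
\begin{equation}
\label{E4.0.1}\tag{E4.0.1}
0\neq F_v\in A_{|v|,\gamma(v)},\qquad F_vF_w\sim F_{v\circ w}.
\end{equation}
By Theorem \ref{thm3.6}, this applies whenever $G$ coacts on $A$ as a
dual reflection group. In that case $F_{\widehat g}\sim f_g$ by Lemma
\ref{lem3.1}. Since
$\widehat s\circ\widehat{s^{-1}}=d_s\epsilon_s$, we also have
$F_{d_s\epsilon_s}\sim z_s$. Hence
\begin{equation}
\label{E4.0.2}\tag{E4.0.2}
F_v\sim\Big(\prod_sz_s^{k_s}\Big)f_g\qquad\text{for }
v=\widehat g+\sum_sk_sd_s\epsilon_s.
\end{equation}

\begin{proposition}
\label{pro4.1}
Let $G$ coact on $A$ as a dual reflection group. The subalgebra $P$
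generated by the $z_s$ is a skew polynomial ring in these elements.
\end{proposition}

\begin{proof}
Put $B=A_e$ and $\Delta(t)=\prod_s(1-t^{d_s})$. Every $f_g$ with
$g\neq e$ lies in some $f_sA$. So the bigraded module $A/\sum_sf_sA$ is
concentrated in $G$-degree $e$, where it equals
$\overline B:=B/\sum_sz_sB$. We compute its bigraded Hilbert series in
$\ZZ G[[t]]$. A finite bigraded free resolution gives
\begin{equation}
\label{E4.1.1}\tag{E4.1.1}
H_{\overline B}(t)\,e=\mathbf q(t)\,H_B(t)\sum_{g\in G}t^{\lrr(g)}g
=\mathbf q(t)\,H_B(t)\,\Delta(t)\sum_{v\in M}t^{|v|}\gamma(v)
\end{equation}
for some $\mathbf q(t)\in\ZZ G[t]$. For $J\subseteq\Re$ put
$\epsilon_J=\sum_{s\in J}\epsilon_s$, and let
$$\mathbf u(t)=\sum_{J\subseteq\Re}(-t)^{|J|}\gamma(\epsilon_J).$$
Each $\lambda_g$ permutes the subsets of $\Re$, so
$$\Big(\sum_vt^{|v|}\gamma(v)\Big)\mathbf u(t)
=\sum_{v,J}(-1)^{|J|}t^{|v+\epsilon_J|}\gamma(v+\epsilon_J)=e.$$
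The last equality holds because, for fixed $w=v+\epsilon_J\neq0$, the
set $J$ ranges over all subsets of the support of $w$.

Multiply \eqref{E4.1.1} on the right by $\mathbf u(t)$ and take the
coefficient of $e$. Since $\gamma(\epsilon_J)\neq e$ for
$J\neq\emptyset$, we get
$$H_{\overline B}(t)=q(t)\Delta(t)H_B(t)\quad\text{for some }
q(t)\in\ZZ[t].$$
By induction on degree, $B=PW$ for any graded complement $W$ of
$\sum_sz_sB$ in $B$. Thus $H_B\leq H_PH_{\overline B}$, and so
\begin{equation}
\label{E4.1.2}\tag{E4.1.2}
1\leq q(t)\Delta(t)H_P(t)\qquad(0<t<1).
\end{equation}
By Proposition \ref{pro1.4}, $P$ is a quotient of a skew polynomial
ring with Hilbert series $1/\Delta(t)$, and that ring is a domain. If
the kernel contained a nonzero homogeneous element of degree $j$, we
would have $\Delta(t)H_P(t)\leq1-t^j$ on $(0,1)$. This contradicts
\eqref{E4.1.2} as $t\to1$.
\end{proof}

The next proposition removes the domain hypothesis when $A_{1,e}=0$.

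\begin{proposition}
\label{pro4.2}
Under the hypotheses of Theorem {\rm\ref{thm0.5}}, $A$ is a domain.
\end{proposition}

\begin{proof}
Put $B=A_e$. By Lemma \ref{lem1.3}, each $A_g$ is free over $B$ on both
sides, of some finite rank $\rho_g\geq0$. For a graded space $W$, write
$\rk W=\lim_{t\to1^-}H_W(t)/H_A(t)$ when the limit exists. By
\eqref{E1.1.1}, this is a nonnegative integer for each finitely
generated graded $A$-module.

Let $I$ be the largest bigraded right ideal with $\rk I=0$. For
bihomogeneous $a$, the right ideal $aI$ is a homomorphic image of $I$,
so $I$ is a two-sided ideal. If $a\notin I$, then $(aA+I)/I$ has
positive rank, and hence rank one. So $\{b\mid ab\in I\}$ has rank zero
and lies in $I$. Thus $A/I$ has no bihomogeneous zero divisors.

Since $\rk I_g=0$, we have $\rk(A/I)_g=\rho_g/\sum_h\rho_h$. In
particular $A/I$ has the same support as $A$. This support is closed
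under products and generates $G$, so it is $G$. Multiplication by a
nonzero homogeneous element of $(A/I)_{g^{-1}}$ embeds $(A/I)_g$ in
$(A/I)_e$. Therefore $1\leq\rho_g\leq\rho_e=1$.

So $A_g=f_gB=Bf_g$, where $f_g$ is a free generator on both sides. As
before, the elements $c_{g,h}$ defined by $f_gf_h=c_{g,h}f_{gh}$ are
normal in $B$. Since $A_{1,e}=0$, the algebra $A$ is spanned by
products of the $f_g$. Hence $B$ is generated by the $c_{g,h}$.

By a theorem of Zhang \cite{Zh}, a noetherian connected graded algebra
of finite global dimension is a domain if each of its graded prime
factor rings other than $\Bbbk$ has a nonzero homogeneous normal
element of positive degree. This applies to $B$. By Lemma \ref{lem1.2},
$A$ is a domain.
\end{proof}

We can now prove all but the last of the results in the introduction.

\begin{proof}[Proof of Theorem \ref{thm0.2}]
The equivalences are Theorem \ref{thm3.6}, Lemma \ref{lem2.1} and
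Corollary \ref{cor2.4}.

The group $W=\prod_j(\ZZ/k_j)\wr S_{n_j}$ acts transitively on the
directed torus $\prod_j(\ZZ/k_j)^{n_j}$, and the stabilizer of $0$ is
$\prod_jS_{n_j}$. So the complements of this stabilizer are the
subgroups of $W$ that act simply transitively. For such a subgroup $G$,
the map $g\mapsto g\cdot0$ identifies the torus with the Cayley digraph
of $(G,\Re)$, where $\Re$ is the preimage of the set of standard
generators. Conversely, under (3) the map $g\mapsto(\pi(g),\lambda_g)$
embeds $G$ as such a subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.3}]
Combine Theorem \ref{thm0.2} with Proposition \ref{pro2.5}. The
dihedral group of order 8 is a dual reflection group in characteristic
zero by \cite[Example 3.7]{KKZ3}, and hence over every field by Theorem
\ref{thm0.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
(1) By \eqref{E2.1.1}, $\fp(t)=\sum_{v\in\Omega}t^{|v|}$, which is the
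stated product. The unique longest element $m$ has
$\widehat m=\sum_s(d_s-1)\epsilon_s$, and \eqref{E2.1.1} gives
$\widehat{m^{-1}}=\sum_s\epsilon_s$. The equality
$d_s=1+\lrr(s^{-1})$ also follows from \eqref{E2.1.1}.

(2) Normality was noted in Section \ref{sec3}, and Proposition
\ref{pro4.1} describes $P$. Since
$\widehat m\circ\widehat{m^{-1}}=\sum_sd_s\epsilon_s$, the formula for
$f_mf_{m^{-1}}$ follows from \eqref{E4.0.1} and \eqref{E4.0.2}.

(3) The $F_v$ span $S$. They are linearly independent by \eqref{E4.0.2}
and Proposition \ref{pro4.1}. So \eqref{E4.0.1} says that
$S\cong\Bbbk^\alpha M$ for some 2-cocycle $\alpha$. By Lemma
\ref{lem2.2}(3), $S_g=f_gP$. Hence $S_e=P$ and
$S\otimes_PA_e=\bigoplus_gf_g\otimes A_e\cong A$.

(4) Let $B'$ be the subalgebra generated by $A_{1,e}$. Since
$f_sA_{1,e}=A_{1,e}f_s$, we have $A=SB'$. Taking identity components
gives $A_e=PB'$.
\end{proof}

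\begin{proof}[Proof of Theorem \ref{thm0.5}]
By Proposition \ref{pro4.2}, $G$ coacts on $A$ as a dual reflection
group. Since $A_{1,e}=0$, we have $A=S\cong\Bbbk^\alpha M$ and $A_e=P$.
Theorem \ref{thm2.3} shows that $A$ is Koszul of dimension $n$. The
algebra defined by the $\binom n2$ relations \eqref{E3.5.1}, with the
scalars that occur in $A$, maps onto $A$. By Lemma \ref{lem2.2}(2) it
is spanned by one monomial for each $v\in M$, so this map is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.6}]
If $A_e$ is AS regular, then (a) is Theorem \ref{thm3.6}, and (b) and
(c) follow from Lemma \ref{lem3.1}.

Conversely, assume (a), (b) and (c), and write $A_{1,s}=\Bbbk f_s$ for
$s\in\Re$. For $s\neq u$, the element $g=\gamma(\epsilon_s+\epsilon_u)$
has length 2. Both sides of \eqref{E3.5.1} are nonzero elements of
$A_{2,g}$, so \eqref{E3.5.1} holds by (b). We therefore have elements
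$F_v$ satisfying \eqref{E4.0.1}.

Let $B'$ be the subalgebra generated by $A_{1,e}$. By (c),
$$A_g=\sum_{\gamma(v)=g}F_vB'=\sum_{\gamma(v)=g}B'F_v.$$
Lemma \ref{lem2.2}(3) now gives
$A_g=F_{\widehat g}A_e=A_eF_{\widehat g}$. As $A$ is a domain, it is
free over $A_e$ on both sides. By Lemma \ref{lem1.3}(2), $A_e$ is AS
regular.
\end{proof}

Theorem \ref{thm0.4} describes $A$ in terms of $S$ and $A_e$. When
$A_{1,e}\neq0$, our methods leave the following point undecided. None
of the results above depends on it.

\begin{question}
\label{que4.3}
Let $G$ coact on $A$ as a dual reflection group. Do the $z_s$ always
form a regular sequence in $A_e$?
\end{question}

\section{The covariant ring}
\label{sec5}

We transfer Tate's resolution over a truncated polynomial ring,
together with its cohomology operators, to the covariant ring.

\begin{proof}[Proof of Theorem \ref{thm0.7}]
Put $B=A_e$. The ideal generated by $B_{\geq1}$ is
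$\bigoplus_gB_{\geq1}f_g$, so the images of the $f_g$ form a basis of
$C$. By \eqref{E4.0.2}, $S$ maps onto $C$, and the kernel $J$ is the
span of the $F_v$ with $v\notin\Omega$. This is the ideal of $S$
generated by the $z_s$.

Order $\NN^\Re$ coordinatewise. By \eqref{E4.0.1}, $F_vS$ is spanned by
the $F_w$ with $w\geq v$. Since $\Omega$ is $\lambda$-stable, $F_vJ$ is
spanned by those $F_w$ for which, in addition, $w-v\notin\Omega$. Hence
$$C(v):=F_vS/F_vJ$$
is a free $C$-module of rank one, generated in degree $|v|$, with
$\Bbbk$-basis $\{F_w\mid w\in v+\Omega\}$. For $v\geq v'$, inclusion
induces a $C$-linear map $\iota:C(v)\to C(v')$. It sends $F_w$ to $F_w$
if $w\in v'+\Omega$, and to $0$ otherwise.

Identify $\Re$ with $\{1,\dots,n\}$. For $a\in\NN^n$, define
$\nu(a)\in\NN^n$ by
$$\nu(a)_i=\begin{cases}kd_i&\text{if }a_i=2k,\\
kd_i+1&\text{if }a_i=2k+1.\end{cases}$$
Put $X_j=\bigoplus_{|a|=j}C(\nu(a))$. Let $\partial:X_j\to X_{j-1}$
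have the components
$$(-1)^{a_1+\cdots+a_{i-1}}\iota:\;C(\nu(a))\to C(\nu(a-\epsilon_i))
\qquad(a_i>0).$$
Replace each basis vector $F_w$ by the commutative monomial $x^w$. This
identifies $(X,\partial)$, as a sequence of vector spaces, with the
tensor product of the periodic resolutions of $\Bbbk$ over the rings
$\Bbbk[x_i]/(x_i^{d_i})$. So $X$ is a free resolution of $\Bbbk$ over
$C$. It is minimal because $|\nu(a)|>|\nu(a-\epsilon_i)|$. Counting
generators gives the stated series. In particular
$$\dim\Ext^j_C(\Bbbk,\Bbbk)=\binom{j+n-1}{n-1},$$
so the Ext-algebra has GK-dimension $n$.

We have $z_iF_w\sim F_{w+d_i\epsilon_i}$ for all $w$. So for
$a_i\geq2$, left division by $z_i$ is a $C$-linear isomorphism
$C(\nu(a))\to C(\nu(a-2\epsilon_i))$, and it commutes with the maps
$\iota$. Extend it by zero on the summands with $a_i\leq1$. The result
is a chain map $\chi_i:X\to X$ of homological degree $-2$. The $\chi_i$
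commute up to nonzero scalars, because the $z_i$ do. Their classes
therefore generate a noetherian subalgebra of
$\Ext^*_C(\Bbbk,\Bbbk)=\Hom_C(X,\Bbbk)$.

This Ext-algebra has a basis $\{\xi_a\}$ dual to the generators of $X$,
and $\xi_a\circ\chi_i\sim\xi_{a+2\epsilon_i}$. So it is generated, as a
module on one side over that subalgebra, by the $\xi_a$ with
$a\in\{0,1\}^n$. Hence it is noetherian on that side. The same argument
for $A^{op}$, whose covariant ring is $C^{op}$, gives the other side.
\end{proof}

Theorem \ref{thm0.7} does not extend to all semisimple Hopf algebras.
The action below comes from \cite[Example 7.4]{KKZ1}. Kirkman and Zhang
observed that its covariant ring is not Frobenius
\cite[Example 4.2]{KZ}; we only add the estimate on the Ext-algebra.

\begin{example}
\label{ex5.1}
The Kac-Palyutkin Hopf algebra $H$ of dimension 8 acts inner faithfully
on $A=\mathbb C\langle x,y\rangle/(yx-\sqrt{-1}\,xy)$. For suitably
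scaled generators, the fixed subring is the polynomial ring
$A^H=\mathbb C[x^2+y^2,\,x^2y^2]$. Multiplying $x^2+y^2$ by $x$ and by
$y$, on the left and on the right, gives $x^3\pm xy^2$ and
$y^3\pm x^2y$. These span $A_3$. So the covariant ring $C$ has Hilbert
series $1+2t+2t^2$.

Write $1/H_C(t)=\sum_jb_jt^j$. This series has radius of convergence
$1/\sqrt2$, so the $b_j$ are not polynomially bounded. On the other
hand, $b_j=\sum_{i\leq j}(-1)^i\dim\Tor_i^C(\mathbb C,\mathbb C)_j$,
and therefore
$$\sum_{i\leq j}\dim\Ext^i_C(\mathbb C,\mathbb C)\geq|b_j|.$$
Thus $C$ is not a complete intersection of GK type.
\end{example}

\end{document}
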